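# Exact Light-Front Holography for Many Partons and Confined Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-front holography identifies the fifth coordinate $z$ of anti-de Sitter (AdS) space with a transverse size $\zeta$ of the hadron. As a map of wavefunctions, it has been exact only for two constituents probed by currents which do not feel confinement. I remove both restrictions. For any number of partons I give wavefunctions whose overlaps equal the AdS electromagnetic and gravitational form factors at all spacelike momentum transfers. This includes a three-quark proton with no diquark approximation. I then find a holographic variable, adapted to a general confining background, for which the valence state alone reproduces the dressed electromagnetic current with all of its vector-meson poles. The same cannot in general be done for both currents at once: a two-parton state obeys the sharp bound $m_T\le\frac32 m_V$ on the lowest singularities of its gravitational and charge form factors, and two standard AdS/QCD models violate this bound. Two additional gluons always suffice to reproduce both dressed currents exactly.

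## I. Introduction

Light-front wavefunctions describe a hadron at the level of amplitudes, and few of them are known analytically. The central result of Brodsky's survey [1], obtained with de Téramond [2,3], is that a mode $\phi(z)$ in AdS space determines a meson wavefunction through the identification $z=\zeta=\sqrt{x(1-x)}\,b_\perp$. The Drell-Yan-West overlap of this wavefunction equals the AdS charge form factor. The same map was later shown to reproduce the gravitational form factor [4].

Two limitations have persisted. First, a hadron with more than two partons is treated as an active quark and a spectator cluster [5,6], as it still is in recent work on the nucleon [7]. The cluster map fixes only a one-body density, and that density (Eq. (44) of Ref. [3]) is flat in $x$. Three quarks with this distribution would carry $3/2$ of the proton's momentum, so no three-quark wavefunction produces it.

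Second, the map uses the currents of pure AdS space, which have no meson poles. For confining backgrounds the matching has been carried out at large $Q^2$ [3,8]. At all $Q^2$ one has used one-body distributions [9], or an effective wavefunction which gives the required form factor when one designated constituent is struck [5]. The dressing of the currents is usually attributed to higher Fock states, which are not constructed [7,10].

In this paper I establish four results:

(1) For every $n\ge2$ there is an explicit norm-preserving map from AdS modes to $n$-parton wavefunctions. It reproduces the light-front wave equation, with twist $n+L$, together with the pure-AdS currents of every spin.

(2) For a general confining background there is an explicit deformation of this map which reproduces the dressed electromagnetic current. It treats all partons symmetrically and needs no higher Fock state.

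(3) Two-parton states satisfy $m_T\le\frac32m_V$, and the constant cannot be improved. This excludes a two-parton description of both form factors in the hard-wall model and in the soft-wall model used in Ref. [10].

(4) The valence partons plus two gluons can always reproduce both dressed currents, for all modes simultaneously.

Two ingredients of (1) are known. The $n$-body radial coordinate and its wave equation occur in the collective-field treatment of free scalar theories by de Mello Koch and collaborators [11]. The description of massless many-particle states by orthonormal two-frames is that of Henning and Melia [12]. What I add in (1) is the identity for the current matrix elements. To my knowledge (2)–(4) are new.

The results concern the helicity-conserving matrix elements of $J^+$ and $T^{++}$ at $q^+=0$. They do not cover the Pauli form factor or the $D$-term, and the confining background is an input, as it is in Ref. [1].

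## II. Current Matrix Elements on the Light Front and in AdS Space

Let parton $i$ have momentum fraction $x_i$ and transverse position $r_i$ relative to the center of momentum. Wavefunctions are normalized with the measure

$$d\mu_n=\prod_{i=1}^n dx_i\,d^2r_i\;\delta\Big(1-\sum_i x_i\Big)\,\delta^2\Big(\sum_i x_ir_i\Big).\tag{1}$$

With $Q=|q_\perp|$, the charge and gravitational form factors are [13]

$$F(Q^2)=\int d\mu_n\,\psi'^\dagger\sum_i e_i\,e^{iq\cdot r_i}\,\psi,\qquad A(Q^2)=\int d\mu_n\,\psi'^\dagger\sum_i x_i\,e^{iq\cdot r_i}\,\psi .\tag{2}$$

For minimally coupled AdS modes of charge $e$, normalized by $\int dz\,|\phi|^2=1$, one has instead [3,4,14]

$$F(Q^2)=e\int dz\,\phi'^*\,V(Q,z)\,\phi,\qquad A(Q^2)=\int dz\,\phi'^*\,H(Q,z)\,\phi .\tag{3}$$

Here $\phi'$ is the final mode. The bulk-to-boundary propagator $V$ solves

$$\partial_z(w\,\partial_zV)=Q^2\,w\,V,\qquad V(Q,0)=1,\tag{4}$$

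with a weight $w=w_V(z)$ set by the metric and the dilaton. The propagator $H$ solves the same equation with a weight $w_H$. In pure AdS space a current of spin $j$ has $w=z^{1-2j}$, and its propagator is

$$\mathcal K_j(Qz)=\frac{2}{\Gamma(j)}\Big(\frac{Qz}{2}\Big)^jK_j(Qz)=j\int_0^1dy\,y^{j-1}J_0\Big(Qz\sqrt{\tfrac{1-y}{y}}\Big).\tag{5}$$

The integral is a standard Hankel transform, used for $j=1,2$ in Refs. [2,4]. Thus $V=\mathcal K_1$ and $H=\mathcal K_2$.

All of the maps below have a common structure. To each $z$ I assign a probability distribution $d\sigma_z$ of parton configurations, with two properties. The value of $z$ can be recovered from the configuration, $z=\zeta(x_i,r_i)$; and $dz\,d\sigma_z=W\,d\mu_n$ for some function $W$. Let $Y$ be a spin-flavor factor with $\int d\sigma_z\,Y^\dagger Y=1$. Then, for any bounded function $f$ of the configuration,

$$\psi=\sqrt W\;Y\,\phi(\zeta)\quad\Longrightarrow\quad\int d\mu_n\,\psi'^\dagger f\,\psi=\int dz\,\phi'^*\phi\int d\sigma_z\,Y^\dagger f\,Y .\tag{6}$$

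Taking $f=1$ shows that the map preserves inner products. To match the currents it is enough to compute one-parton distributions at fixed $z$. The match then holds for all modes and for the transitions between them.

## III. Holographic Wavefunctions for Any Number of Partons

Regard the $r_i$ as complex numbers, and define

$$\zeta^2=\sum_ix_i|r_i|^2=\sum_{i<k}x_ix_k|r_i-r_k|^2,\qquad \langle ik\rangle=\frac{\sqrt{x_ix_k}\,(r_k-r_i)}{\zeta}.\tag{7}$$

Let the index $a$ specify the flavor and helicity of every parton. I take each component $Y_a$ to be a homogeneous polynomial of degree $L$ in the brackets $\langle ik\rangle$. I also require that any given label $i$ occur equally often in all monomials of that component. The orbital angular momentum is then $L^z=L$, and for $L=0$ the vector $Y$ is constant.

The $n$-parton holographic wavefunction is

$$\boxed{\;\psi=\sqrt{\frac{x_1\cdots x_n}{c_n}}\;Y\,\frac{\phi(\zeta)}{\zeta^{\,n-3/2}}\;},\qquad c_n=\frac{2\pi^{n-1}}{(n-1)!\,(n-2)!}.\tag{8}$$

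For every parton $i$, component $a$ and spin $j\ge1$, it satisfies

$$\int d\mu_n\,\psi_a'^*\,x_i^{j-1}e^{iq\cdot r_i}\,\psi_a=C^{(j)}_{ia}\int dz\,\phi'^*\,\mathcal K_j(Qz)\,\phi ,\tag{9}$$

where $C^{(j)}_{ia}=\int d\sigma\,|Y_a|^2x_i^{j-1}$ and $d\sigma$ is defined below. Since $\sum_aC^{(1)}_{ia}=1$ and $\sum_{i,a}C^{(2)}_{ia}=1$, Eqs. (2) and (3) agree for both $F$ and $A$, normalization included. For $n=2$ one recovers the wavefunction $\sqrt{x(1-x)}\,e^{iL\varphi}\phi/\sqrt{2\pi\zeta}$ of Refs. [1,2].

To prove Eq. (9), introduce independent uniform phases $\theta_i$ and two vectors in $\mathbb C^n$,

$$\lambda_i=\sqrt{x_i}\,e^{i\theta_i},\qquad \chi_i=\lambda_i\,r_i/\zeta .$$

The constraints in Eq. (1) and the definition of $\zeta$ say that $\lambda$ and $\chi$ are orthonormal. The flat measure on the simplex of the $x_i$ has volume $1/(n-1)!$ and makes $\lambda$ uniform on the unit sphere. At fixed $\lambda$, the measure $\prod_i x_i\,d^2r_i\,\delta^2(\sum x_ir_i)$ is Lebesgue measure for the vector $\zeta\chi$ in $\lambda^\perp\simeq\mathbb R^{2n-2}$. The unit sphere of this space has area $2\pi^{n-1}/(n-2)!$. Hence

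$$x_1\cdots x_n\,d\mu_n=c_n\,\zeta^{2n-3}\,d\zeta\,d\sigma ,\tag{10}$$

where $d\sigma$ is the distribution of the first two columns of a Haar-random unitary matrix. Equation (8) therefore has the form (6).

The measure $d\sigma$ is invariant when an element of $SU(2)$ mixes the two columns. The minors

$$\lambda_i\chi_k-\lambda_k\chi_i=e^{i(\theta_i+\theta_k)}\langle ik\rangle$$

are invariant too. By the condition on the labels, the phases $\theta_i$ cancel from $|Y_a|^2$. Thus $|Y_a|^2d\sigma$ is $SU(2)$ invariant.

Now consider a single row $(\lambda_i,\chi_i)\in\mathbb C^2$. Since $SU(2)$ acts transitively on the three-sphere, the direction of this row is uniform and independent of $E_i=|\lambda_i|^2+|\chi_i|^2$. It follows that $y_i=|\lambda_i|^2/E_i$ is uniform on $(0,1)$, that the azimuth of $r_i$ is uniform, and that these two variables and $E_i$ are independent. In terms of them,

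$$x_i=E_i\,y_i,\qquad |r_i|=\zeta\sqrt{\frac{1-y_i}{y_i}} .\tag{11}$$

Averaging $x_i^{j-1}e^{iq\cdot r_i}$ over the azimuth and over $y_i$ gives $E_i^{j-1}\mathcal K_j(Q\zeta)/j$, by Eq. (5). The remaining average over $E_i$ is independent of $Q$ and $\zeta$, and it is fixed by setting $Q=0$. This proves Eq. (9).

Equation (11) shows where the cluster map fails. The integration variable in Eq. (5) is $y_i=\zeta^2/(\zeta^2+|r_i|^2)$. It coincides with the momentum fraction only for $n=2$, where $E_i=1$.

The same wavefunction separates the kinetic energy. For massless partons, $\sum_ik_{\perp i}^2/x_i$ is minus the Laplacian in the vector $\zeta\chi\in\lambda^\perp$. The function $\zeta^LY_a$ is a holomorphic polynomial of degree $L$ in this vector, so it is harmonic. With any potential $U(\zeta)$, the radial reduction in $2n-2$ dimensions gives

$$\Big[-\frac{d^2}{d\zeta^2}-\frac{1-4\nu^2}{4\zeta^2}+U(\zeta)\Big]\phi=\mathcal M^2\phi,\qquad \nu=n-2+L .\tag{12}$$

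This is the AdS equation for twist $\tau=\nu+2=n+L$, in agreement with the free-field analysis of Ref. [11].

As in the two-body case, the matching determines the momentum distribution. Suppose that the $L=0$ wavefunction is multiplied by a normalized function of the $x_k$. Because $\chi$ is still uniform in $\lambda^\perp$, one has $|r_i|^2/\zeta^2=B\,(1-x_i)/x_i$. Here $B$ is the squared modulus of one component of a uniform unit vector in $\mathbb C^{n-1}$, and it is independent of the $x_k$. Its Mellin transform

$$\langle B^{is}\rangle=\frac{\Gamma(1+is)\,\Gamma(n-1)}{\Gamma(n-1+is)}$$

has no zero for real $s$. The distribution of $|r_i|/\zeta$ therefore determines that of $x_i$. Requiring the kernel $\mathcal K_1$ for parton $i$ thus forces the distribution given by Eq. (8), namely $q(x)=(n-1)(1-x)^{n-2}$, for which $\langle x\rangle=1/n$.

As an example, consider the proton with $J^z=+\frac12$. Let $Y_+$ be the usual $SU(6)$ state, and let

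$$Y_-=\frac1{\sqrt2}\sum_{\rm cyclic}\langle23\rangle\;u_1^\uparrow\,\big(u_2^\downarrow d_3^\downarrow-d_2^\downarrow u_3^\downarrow\big).$$

This $L=1$ state is totally symmetric and has isospin $\frac12$. It is normalized because $\sum_{i<k}|\langle ik\rangle|^2=1$. Apart from the antisymmetric color factor, the proton wavefunction is

$$\psi_p=\frac{\sqrt{x_1x_2x_3}}{\pi\,\zeta^{3/2}}\,\big[\,Y_+\phi_+(\zeta)+Y_-\phi_-(\zeta)\,\big].\tag{13}$$

Its two terms have $\nu=1$ and $\nu=2$, which are the indices of the two chiral components of the twist-three AdS Dirac field. They have different quark helicities and do not interfere in Eq. (2). Hence

$$F_1^p=\int dz\,\big(|\phi_+|^2+|\phi_-|^2\big)\,\mathcal K_1,\qquad A^p=\int dz\,\big(|\phi_+|^2+|\phi_-|^2\big)\,\mathcal K_2 .$$

These are the minimal-coupling expressions for the AdS nucleon [14], here obtained from three quarks which obey the Pauli principle and the momentum sum rule. The distribution amplitude is proportional to $\sqrt{x_1x_2x_3}$.

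## IV. Vector-Meson Poles from the Valence Fock State

I call a background confining if $w$ is smooth, positive and non-increasing on $0<z<z_0\le\infty$, and integrable at the upper end. The propagator is the bounded solution of Eq. (4), with $\partial_zV=0$ at $z_0$ when $z_0$ is finite. This class includes the hard wall, with $w_V=1/z$, $w_H=1/z^3$ and $z_0=1/\Lambda$. It also includes the soft wall [15], with $w_V=e^{-\kappa^2z^2}/z$.

The first step is to show that $V$ is the Fourier transform of a probability density which widens as $z$ increases. Consider the one-dimensional diffusion with generator $w^{-1}\partial_zw\,\partial_z$, reflected at $z_0$ if there is a wall. Let $T_z$ be the time it takes to reach the origin from $z$. The drift $w'/w$ is never positive, so comparison with Brownian motion shows that $T_z$ is finite and tends to zero with $z$. The standard first-passage formula [16] states that $\langle e^{-Q^2T_z}\rangle$ is the bounded solution of Eq. (4). Thus

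$$V(Q,z)=\int d^2r\,e^{iq\cdot r}\rho_z(r),\qquad \rho_z(r)=\Big\langle\frac{e^{-|r|^2/4T_z}}{4\pi T_z}\Big\rangle>0 .$$

The probability that $|r|>\beta$ is

$$S(z,\beta)=\big\langle e^{-\beta^2/4T_z}\big\rangle .\tag{14}$$

It decreases from 1 to 0 as a function of $\beta$, with $\partial_\beta S<0$.

Equation (4) integrates to $w\,\partial_zV=-Q^2\int_z^{z_0}wV\,dz'$. There is no boundary term at $z_0=\infty$, since one would make $V$ unbounded. Transform this equation to impact space and integrate over $|r|>\beta$. The result is

$$\partial_zS(z,\beta)=\frac1{w(z)}\int_z^{z_0}dz'\,w(z')\,\Big\langle\frac{\beta^2}{4T_{z'}^2}\,e^{-\beta^2/4T_{z'}}\Big\rangle>0 .\tag{15}$$

The limit $Q\to0$ of the same equation gives $\langle T_z\rangle=\int_0^zdz'\,w(z')^{-1}\int_{z'}^{z_0}w$. This is finite, so $\rho_z$ has a finite second moment.

In the standard models $S$ is explicit. For the soft wall, the representation of Grigoryan and Radyushkin [17] can be written $V=\int_0^\infty ds\,e^{-s}(1+\kappa^2z^2/s)^{-Q^2/4\kappa^2}$. For the hard wall one uses the expansion of $V$ in the poles $m_k$, defined by $J_0(m_kz_0)=0$. These give

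$$S_{\rm soft}=\int_0^\infty ds\,\exp\Big[-s-\frac{\kappa^2\beta^2}{\ln(1+\kappa^2z^2/s)}\Big],\qquad S_{\rm hard}=\frac{2z\beta}{z_0^2}\sum_k\frac{J_1(m_kz)\,K_1(m_k\beta)}{J_1^2(m_kz_0)} .\tag{16}$$

In pure AdS space, $S=z^2/(z^2+\beta^2)$.

I can now state the map. Write $\beta_i=|r_i|$, and define

$$t_i=\sqrt{\frac{1-S(z,\beta_i)}{S(z,\beta_i)}},\qquad G=\sum_ix_i\beta_i\Big(t_i-\frac1{t_i}\Big),\qquad N=\sum_i\frac{x_i\beta_i}{t_i}.$$

By Eq. (15), $\partial_zG<0$. The holographic variable of the confining background is the root of

$$\boxed{\;G(z;x_i,r_i)=0\quad\text{at}\quad z=\zeta\;}\tag{17}$$

and this root is unique. The wavefunction is $\psi=\sqrt W\,Y\phi(\zeta)$, with

$$W=\frac{2\,N^{3-2n}}{c_n\,|\partial_zG|}\;\prod_i x_i\,\frac{\partial\ln t_i}{\partial\ln\beta_i}\,\Bigg|_{z=\zeta}.\tag{18}$$

It is set to zero where Eq. (17) has no root in $(0,z_0)$. The factor $Y$ is that of Section III, evaluated at the reference configuration

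$$r_i^0=t_i\,\frac{r_i}{\beta_i},\qquad x_i^0=\frac{x_i\beta_i}{N\,t_i}.\tag{19}$$

This map preserves inner products and reproduces the charge form factor (3) with the full dressed propagator.

The proof rests on the fact that Eq. (19) rescales all of the vectors $x_ir_i$ by one common factor. The center of momentum therefore stays at the origin:

$$\sum_ix_i^0=1,\qquad\sum_ix_i^0r_i^0=\frac1N\sum_ix_ir_i=0,\qquad\sum_ix_i^0|r_i^0|^2=1+\frac GN .$$

At the root (17), the reference configuration has unit size in the sense of Eq. (7).

Conversely, take any $z$ and any reference configuration of unit size with all $r_i^0\neq0$. The equations $t_i=|r_i^0|$ determine the $\beta_i$ uniquely. The directions of the $r_i$ are those of the $r_i^0$, and $x_i\propto x_i^0t_i/\beta_i$. The two maps are inverse to each other. Both are continuously differentiable, because $\partial t_i/\partial\beta_i>0$ and $\partial_zG<0$.

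Let $d\sigma_z$ be the image of $d\sigma$ under this correspondence. By Eq. (10),

$$dz\,d\sigma=\frac2{c_n}\,dz\;x_1^0\cdots x_n^0\;\delta\Big(\sum_ix_i^0|r_i^0|^2-1\Big)\,d\mu_n^0 .$$

The change of variables (19) produces the following factors, where $\ell_i=\beta_i/t_i$:

- The projective map of the simplex has Jacobian $N^{-n}\prod\ell_i$.
- The product of the $x_i^0$ is $N^{-n}\prod x_i\ell_i$.
- Each $d^2r_i^0$ equals $(t_i/\beta_i)(\partial t_i/\partial\beta_i)\,d^2r_i$.
- The center-of-momentum constraint gives $N^2$.
- The size constraint becomes $N\delta(G)$, whose integral over $z$ is $N/|\partial_zG|$.

Their product, multiplied by $2/c_n$, is Eq. (18). Thus Eq. (6) applies.

Finally, Section III showed that under $|Y_a|^2d\sigma$ the variable $1/(1+|r_i^0|^2)$ is uniform on $(0,1)$ and the azimuth is uniform and independent of it. But $1/(1+|r_i^0|^2)=S(z,\beta_i)$. Every parton is therefore distributed with density $\rho_z$, and its average of $e^{iq\cdot r_i}$ is $V(Q,z)$. This completes the proof.

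As a check, in pure AdS space one has $t_i=\beta_i/z$. Equation (17) then reduces to Eq. (7), with $N=\zeta$ and $|\partial_zG|=2$, and Eq. (18) reduces to Eq. (8).

For a meson, $x_1\beta_1=x_2\beta_2$, and Eq. (17) becomes $t_1t_2=1$. Equivalently,

$$S(\zeta,\,x\,b_\perp)+S\big(\zeta,\,(1-x)\,b_\perp\big)=1 .\tag{20}$$

This is the extension of $\zeta^2=x(1-x)b_\perp^2$ to a confining background. With the twist-two soft-wall ground state it gives a normalized $q\bar q$ wavefunction, symmetric under $x\leftrightarrow1-x$, whose form factor is exactly $1/(1+Q^2/4\kappa^2)$. Vector-meson poles in the charge form factor thus do not by themselves require higher Fock states.

The deformation has a cost. The free kinetic operator no longer reduces to Eq. (12) in general, and the gravitational form factor need not be the one given by $H$. For two partons the second difficulty can be unavoidable, as I now show.

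## V. A Bound on the Tensor Mass for Two-Parton States

Consider any normalized state of two pointlike partons with definite $J^z$ and charges $e_1,e_2>0$, such as the $u\bar d$ in a $\pi^+$. The masses, spins and wavefunction are arbitrary. Assume only that $F(Q^2)=O(Q^{-p})$ at large $Q$ for every $p<2$, which is the counting rule up to logarithms. Let $Q^2=-m_V^2$ and $Q^2=-m_T^2$ be the lowest timelike singularities of the elastic form factors $F$ and $A$. Then

$$\boxed{\;m_T\le\tfrac32\,m_V\;}\tag{21}$$

The physical reason is simple. The ratio of momentum to charge at large distance can be small only if the distant parton has small $x$. Its partner must then lie very near the center, and the counting rule limits the probability of this.

For the proof, let $\rho_F$ and $\rho_A$ be the transverse densities whose Fourier transforms are $F$ and $A$. Both are non-negative. The Taylor series $F(-m^2)=\int d^2r\,\rho_F\,I_0(m|r|)$ has non-negative coefficients, so by Pringsheim's theorem it is singular where it ceases to converge. Thus $m_V$ is the supremum of the $m$ for which $\int d^2r\,\rho_F\,e^{m|r|}$ is finite. The same holds for $m_T$ and $\rho_A$.

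For $0<s<2$, the moment $\int d^2r\,\rho_F|r|^{-s}$ is proportional to $\int d^2q\,Q^{s-2}F(Q^2)$, which converges by assumption. Since both charges are positive, $\langle\beta_1^{-s}\rangle$ and $\langle\beta_2^{-s}\rangle$ are separately finite.

The relation $x_1\beta_1=x_2\beta_2$ gives

$$\frac1{x_1}=1+\frac{\beta_1}{\beta_2}\le(1+\beta_1)\Big(1+\frac1{\beta_2}\Big).$$

For $0<\alpha<1$, Hölder's inequality then yields

$$\big\langle e^{\alpha m\beta_1}\big\rangle\le\Big\langle x_1(1+\beta_1)\,e^{m\beta_1}\Big\rangle^{\alpha}\,\Big\langle\Big(1+\frac1{\beta_2}\Big)^{\alpha/(1-\alpha)}\Big\rangle^{1-\alpha}.\tag{22}$$

The first factor is finite for $m<m_T$. The second is finite for $\alpha/(1-\alpha)<2$, that is, for $\alpha<2/3$. The same estimate holds with the partons interchanged. Hence $m_V\ge\alpha m$ for all such $\alpha$ and $m$, which proves Eq. (21).

The constant $3/2$ is attained by the hard-wall wavefunctions defined by Eq. (20). To see this, put $\bar S(\beta)=S(z_0,\beta)$. Equations (15) and (20) give

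$$1-\bar S(\beta_2)\le1-S(\zeta,\beta_2)=S(\zeta,\beta_1)\le\bar S(\beta_1).$$

Since $\rho_{z_0}$ is positive and decreasing, $1-\bar S(\beta)\ge c\,\min(\beta^2,1)$ for some $c>0$. For large $\beta_1$ it follows that $x_1\le\beta_2/\beta_1\le C\,\bar S(\beta_1)^{1/2}$. Each parton lies beyond $\beta$ with probability at most $\bar S(\beta)$, so the momentum carried beyond $\beta$ is $O(\bar S(\beta)^{3/2})$. By Eq. (16), $\bar S=O(e^{-m\beta})$ for every $m<m_V$. Thus $m_T\ge\frac32m_V$, and equality holds in Eq. (21).

Two standard models violate the bound. Their hadronic modes have twist at least two and satisfy the assumed falloff. The lowest vector pole occurs in every elastic form factor, because its residue in $V$ is a nodeless function of $z$.

- In the hard-wall model the poles of $V$ and $H$ are at the zeros of $J_0(mz_0)$ and $J_1(mz_0)$, respectively [14,17]. Hence $m_T/m_V\ge3.832/2.405\simeq1.59$.
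- In the soft-wall model of Abidin and Carlson [14], used for the pion in Ref. [10], $w_H=e^{-2\kappa^2z^2}/z^3$. Here $m_V=2\kappa$ and $m_T\ge4\kappa$.

In neither model can any two-parton wavefunction reproduce both form factors, whatever its longitudinal dependence or choice of holographic variable. The agreement found in Ref. [4] does not survive the dressing of the currents. If resonance widths are neglected and the lowest poles are identified with the $\rho(770)$ and the $f_2(1270)$, the physical ratio of about 1.6 also exceeds the bound.

## VI. Higher Fock States and the Dressed Gravitational Current

The obstruction disappears when gluons are allowed. Let $w_V$ and $w_H$ be any two confining weights on the same interval, and let $n\ge2$. Then there is an inner-product-preserving map from modes $\phi$ to states of $n$ valence partons and two gluons which reproduces both expressions in Eq. (3), with the dressed $V$ and $H$.

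I construct the required distribution $d\sigma_z$. Fix $z$ and a unit of length. Section IV applies to both propagators. Let $P_V(\beta)$ and $P_H(\beta)$ be the corresponding probability densities of $\beta=|r|$; both are positive and have finite mean. Define

$$g(\beta)=\frac{\min(1,P_H/P_V)}{2n\,(1+\beta)},\qquad h=\frac n2\,g\,P_V,\qquad \bar h=\int_0^\infty h\,d\beta .$$

Then $h\le P_H/4$ and $\bar h\le1/4$. The configuration is generated in four steps.

(a) Choose a centered isotropic Gaussian vector $\xi$ in the hyperplane $\sum_{i=1}^n\xi_i=0$, scaled so that each $\xi_i$ has unit variance. Fix the valence radii by $S(z,\beta_i)=\Theta(\xi_i)$, where $\Theta$ is the standard normal distribution function and $S$ refers to $V$. Choose the azimuths independently and uniformly.

(b) Independently choose the gluon radii $\gamma_1,\gamma_2$. With $\eta=\min(1,\gamma_1,\gamma_2)$, their density is

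$$p(\gamma_1,\gamma_2)\propto\frac{(\gamma_1+\gamma_2)\,R(\gamma_1)\,R(\gamma_2)}{1-\bar h\,\eta},\qquad R=P_H-\bar\eta\,h .\tag{23}$$

The parameter $\bar\eta\in[0,1]$ is chosen so that $\langle\eta\rangle=\bar\eta$. This is possible because $\bar\eta\mapsto\langle\eta\rangle$ maps $[0,1]$ continuously into itself; I take the smallest fixed point. The factor $\gamma_1+\gamma_2$ is borrowed from Hall's decomposition of a centered distribution into two-point distributions [18].

(c) Set $x_i=\eta\,s_i\,g(\beta_i)$, with independent $s_i$ uniform on $(0,1)$. Then $X=\sum x_i<1/2$ and $|\sum x_ir_i|<\eta/2$. The gluon pair must have its center of momentum at $D=-\sum x_ir_i/(1-X)$. One has $0<|D|<\eta$ with probability one.

(d) Give the gluons the momentum fractions $(1-X)f$ and $(1-X)(1-f)$, where

$$f=\frac{\gamma_2+s\,|D|}{\gamma_1+\gamma_2}$$

and $s$ is independent and uniform on $(-1,1)$. Then $0<f<1$, and

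$$\big|f\gamma_1-(1-f)\gamma_2\big|=|s|\,|D|<|D|<f\gamma_1+(1-f)\gamma_2 .$$

There are therefore two mirror-image choices of the gluon azimuths for which $fr_{g_1}+(1-f)r_{g_2}=D$. Take each with probability $1/2$.

The resulting configurations satisfy the constraints in Eq. (1). Their distribution is invariant under rotations, under permutations of the valence partons, and under exchange of the gluons.

It also has the two properties needed in Eq. (6). First, $z$ is the root of $\sum_i\Theta^{-1}(S(z,\beta_i))=0$, which is unique by Eq. (15). The same equation makes $(z,\xi)\mapsto(\beta_1,\dots,\beta_n)$ a diffeomorphism onto its image. Second, the steps above then give a joint density, with respect to Lebesgue measure, to the $3n+3$ variables $(x_i,r_i,f,\gamma_1,\gamma_2)$. These are coordinates on the $(n+2)$-parton configuration space for each of the two mirror choices. Hence $dz\,d\sigma_z=W\,d\mu_{n+2}$ for some $W$. For $Y$ one can take a constant valence state times a color-singlet gluon pair in a symmetric state of total helicity zero.

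It remains to compute the currents. By step (a), each charged parton has density $\rho_z$, so the electromagnetic kernel is $V$.

By step (c), the valence partons have radial momentum density $\langle\eta\rangle h=\bar\eta h$. At fixed gluon radii, the mean momentum fraction of the first gluon is $(1-\bar h\eta)\,\gamma_2/(\gamma_1+\gamma_2)$, since $s$ has mean zero. Multiplying by Eq. (23) and integrating over $\gamma_2$ leaves a density proportional to $R(\gamma_1)$. The same holds for the second gluon. Together the gluons carry the momentum fraction $1-\bar h\bar\eta=\int R$, so their momentum density is exactly $R$. The total is

$$\bar\eta\,h+R=P_H ,$$

and the gravitational kernel is $H$. This proves the claim.

This last construction is an existence proof. It contains arbitrary choices, its gluons carry at least three quarters of the momentum, and I do not propose it as a realistic wavefunction. It shows that the dressed currents of every confining model in this class are exact overlaps of normalized Fock states with pointlike constituents. For mesons, two partons are in general too few and four are enough. I have not determined whether a single gluon suffices.
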